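# Ideal Transmission Masks for Masked Modulation: A Converse and a Polynomial Sidelobe Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**—Masked modulation (MASM) is a half-duplex waveform for integrated sensing and communication (ISAC), in which a periodic binary mask decides when the transceiver transmits. Singer masks are known to be ideal: their mainlobe does not fluctuate, and their peak expected sidelobe level (PESL) equals the average expected sidelobe level (AESL) rounded up.

In this paper, we prove the converse together with a stability theorem. If the length $N$ and duty cycle $\rho$ satisfy $\rho(1-\rho)\ge N^{-c}$, where $c>0$ is an absolute constant, then every PESL-ideal mask is a Singer mask. At a fixed duty cycle, the PESL exceeds the AESL by at least a constant times $\min\{N^{1/4},\sqrt h\}$, minus one, where $h$ is the Hamming distance to the nearest Singer mask. The dependence on $h$ is tight up to a logarithmic factor. At fixed duty cycles above one half, the excess is at least of order $N^{1/3}$.

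## I. Introduction

An ISAC transceiver that listens while it transmits is limited by its own leakage. Pulsed operation removes the leakage, but short pulses carry little data. MASM, introduced by Xiong, Mu, Li, Lops and Zhang [1], resolves this conflict by interleaving transmission and reception according to a periodic mask. The mask determines both the fluctuation of the mainlobe across range bins and the height of the sidelobes.

It is shown in [1] that the AESL depends only on the length and the duty cycle, so its ceiling bounds the PESL from below. The main construction of [1] attains this bound, with no mainlobe fluctuation, by means of Singer's cyclic difference sets (CDSs) [2]. Liu *et al.* [3] extended this optimality to range-Doppler sensing. Singer masks, however, exist only at exponentially sparse lengths and at duty cycles close to $1/q$. Neither work determines whether other ideal masks exist, or whether the bound is nearly attainable elsewhere.

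Mathematically, a small PESL is a one-sided constraint on the intersections of three translates of a set. Dembowski and Wagner [4] characterised projective spaces by an exact condition on such intersections, but their theorem presupposes a design and allows no error. The closest approximate result we know is due to Jin, Milojević, Tomon and Zhang [5]. It states that an $n$-vertex graph whose least eigenvalue has magnitude at most $n^{1/4-\varepsilon}$ is close to a disjoint union of cliques. The exponent $1/4$ also appears in recent work on Chowla's cosine problem [6]. Our constraint concerns the entries of an approximate projection rather than the eigenvalues of a graph, and we do not invoke these spectral theorems.

Our contributions are as follows:

- We show that, at the parameters of any projective space of dimension at least three, Singer masks are the only minimisers of the PESL;
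- We bound the PESL of an *arbitrary* mask from below in terms of its distance to the Singer family, which improves the bound of [1] by a term of order $N^{1/4}$ at almost all lengths;
- We prove that, over a polynomially wide range of duty cycles, PESL-ideality alone forces a mask to be a Singer mask;
- We obtain a gap of order $N^{1/3}$ above duty cycle $1/2$, and show that the dependence on the distance is essentially optimal.

Sec. II fixes the model and the metrics. Sec. III states the converse results, Sec. IV examines their tightness, and Sec. V concludes. Proofs are collected in the appendices.

*Notations:* Time and delay indices lie in $\mathbb Z_N$. For functions of time, $\mathbb E$ is the average over one period, $\langle v,w\rangle=\mathbb E[vw]$, and $\|v\|^2=\langle v,v\rangle$. Coefficient vectors carry the unnormalised norms $\|\cdot\|_1$ and $\|\cdot\|_2$. For a vector $y$, the magnitude $|y|$ and the positive and negative parts $y_\pm\ge0$ are taken entrywise, as are inequalities. The indicator of a set $U$ is $1_U$.

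## II. System Model

### A. Transmission Masks

A mask $m:\mathbb Z_N\to\{0,1\}$ has weight $K=\rho N$, where we assume $2\le K\le N-1$. We put
$$\sigma=\sqrt{\rho(1-\rho)}\le 1/2,\qquad b_k(t)=m(t-k).$$
The system transmits independent, unit-power, rotationally symmetric symbols where $m=1$, and receives where $m=0$. For distinct nonzero delays $k$ and $l$, the expected sidelobe level is [1, Prop. 5]
$$R_{k,l}=\sum_{t}\bigl(1-b_0(t)\bigr)b_k(t)b_l(t).\tag{1}$$

### B. Performance Metrics

The PESL is the maximum of (1). The AESL is its mean, which equals [1, Prop. 6]
$$\bar R=\frac{K(K-1)(N-K)}{(N-1)(N-2)}.\tag{2}$$
We define the *sidelobe excess* as
$$\Delta={\rm PESL}-\bar R\ge0.\tag{3}$$
A mask is *PESL-ideal* if ${\rm PESL}=\lceil\bar R\rceil$, or equivalently $\Delta<1$. It is *mainlobe-fluctuation-ideal* if $\lambda_d=\sum_tb_0(t)b_d(t)$ is constant over $d\ne0$, that is, if its support is a CDS.

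A *Singer mask* is one whose translates are the hyperplanes of $\mathbb{PG}(n,q)$, $n\ge2$, under some labelling of the points by $\mathbb Z_N$. It has
$$N=\frac{q^{n+1}-1}{q-1},\qquad K=\frac{q^n-1}{q-1}.\tag{4}$$
Its sidelobe level is $0$ when the hyperplanes $b_0,b_k,b_l$ lie in a common pencil, and $q^{n-2}$ otherwise. By [1, Prop. 7], it is ideal in both senses.

We write ${\rm dist}(m)$ for the Hamming distance from $m$ to the nearest Singer mask of length $N$. If there is none, ${\rm dist}(m)=\infty$.

## III. Sidelobe Analysis of Arbitrary Masks

### A. Uniqueness at the Singer Parameters

We begin with the configurations treated in [1], where an exact argument is available.

**Proposition 1 (Uniqueness).** *Let $q$ be a prime power, let $n\ge3$, and let $N$ and $K$ be given by (4). Every mask with ${\rm PESL}\le q^{n-2}$ is a Singer mask.*

*Proof:* See Appendix A-B. ∎

For example, at $N=63$ and $K=31$, every mask other than an $m$-sequence has PESL at least $9$. The GMW mask examined in [1] has PESL $9$, so it is optimal among the remaining masks.

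### B. Stability and the Sidelobe Gap

Our main result makes no assumption on the length, the duty cycle or the autocorrelation.

**Proposition 2 (Stability of Singer masks).** *There is an absolute constant $A$ such that every mask satisfies*
$$\Delta+1\ \ge\ \sigma^{A}\min\Bigl\{N^{1/4},\ \sqrt{{\rm dist}(m)}\Bigr\}.\tag{5}$$

*Proof:* See Appendix B. ∎

Thus a small excess forces the length to be that of a projective space. It also determines the mask up to $\sigma^{-2A}(\Delta+1)^2$ entries.

**Corollary 1 (Polynomial gap).** *For each $\delta>0$ there is $c_\delta>0$ such that every mask with $\delta\le\rho\le1-\delta$ satisfies*
$${\rm PESL}\ge\bar R+c_\delta N^{1/4}-1,$$
*unless $N=(q^{n+1}-1)/(q-1)$ and $|\rho-1/q|\le2N^{-1/2}$ for some prime power $q$ and some $n\ge2$.*

*Proof:* A Singer mask has weight $(N-1)/q$. Outside the exceptional case, ${\rm dist}(m)\ge\sqrt N$, and (5) applies. ∎

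For fixed $\delta$, only $O(\log X)$ lengths $N\le X$ are exceptional.

### C. Classification of Ideal Masks

Proposition 2 confines PESL-ideal masks to a small neighbourhood of the Singer family. The next result removes that neighbourhood.

**Proposition 3 (Converse).** *There is an absolute constant $c>0$ such that, whenever $\rho(1-\rho)\ge N^{-c}$, the following are equivalent:*

1. *the mask is PESL-ideal;*
2. *the mask is both PESL-ideal and mainlobe-fluctuation-ideal;*
3. *the mask is a Singer mask.*

*Proof:* See Appendix C. ∎

**Remark 1.** Some restriction on the duty cycle is necessary. Any set with distinct nonzero differences has PESL $1$, and is therefore PESL-ideal. Such sets have $\rho=O(N^{-1/2})$.

### D. Duty Cycles Above One Half

When transmission occupies more than half of the period, the gap is larger.

**Proposition 4.** *There is an absolute constant $A$ such that every mask with $\rho>1/2$ satisfies*
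$$\Delta+1\ge\sigma^A\bigl((2\rho-1)N\bigr)^{1/3}.\tag{6}$$

*Proof:* See Appendix A-C. ∎

**Remark 2.** Over $M$ periods, the expected range sidelobe equals $MR_{k,l}$ in every Doppler bin [3]. All the results above therefore carry over to range-Doppler sensing.

## IV. Tightness of the Bounds

The square root in (5) cannot be replaced by a larger power.

**Proposition 5.** *There is an absolute constant $C$ with the following property. If $N=2^{n+1}-1$ is sufficiently large and $\log N\le h\le N/1000$, then some mask with $0.49\le\rho\le0.51$ has ${\rm dist}(m)\ge h/2$ and $\Delta\le C\sqrt{h\log N}$.*

*Proof:* See Appendix D. ∎

At duty cycles near $1/2$, Propositions 2 and 5 determine the smallest excess at distance of order $h$ to within a factor $\sqrt{\log N}$, throughout $\log N\le h\le\sqrt N$.

**Remark 3 (What remains open).** We have not shown that the exponent $1/4$ is optimal. For primes $N\equiv3\pmod 4$, Hasse's bound gives $\Delta=O(\sqrt N)$ for the Paley mask, so the optimal exponent lies in $[1/4,1/2]$. We have also not computed $A$ and $c$. Among the results of Sec. III, only Proposition 1 is informative at short lengths.

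## V. Conclusions

We have shown that, for long masks in the high-throughput regime, Singer's construction accounts for every ideal MASM mask and, up to a few entries, for every nearly ideal one. Away from this family, the peak sidelobe exceeds the average by a power of the mask length. Determining that power exactly is the main remaining problem.

## Appendix A: Correlation Estimates

In Appendices A–C, $X=O(Y)$ means $|X|\le\sigma^{-B}Y$ for an absolute constant $B$. Numerical constants, $1/\rho$ and $1/(1-\rho)$ are all $O(1)$. We put
$$D=\Delta+1,\qquad \epsilon=D/N,\qquad \phi_k=(b_k-\rho)/\sigma,\qquad g(d)=\langle\phi_0,\phi_d\rangle.$$
Then $\mathbb E\phi_k=0$ and $\sum_k\phi_k=0$. Also $\phi_k^2=1+\gamma\phi_k$, where $\gamma=(1-2\rho)/\sigma$.

Define $Fy=\sum_ky(k)\phi_k$, with adjoint $F^*w=(\langle w,\phi_k\rangle)_k$. If $S$ is the unit delay, then
$$G:=FF^*=\sum_dg(d)S^d.$$
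Finally, let $P$ be the positive semidefinite matrix with entries $P_{jk}=\langle b_0\phi_j,\phi_k\rangle$.

### A. Basic Inequalities

**Lemma 1.** *The following hold for every mask.*

(a) *$g(0)=1$, and $g(d)=O(\epsilon)$ for $d\neq0$.*

(b) *$\langle\phi_i\phi_j,\phi_k\rangle\ge-O(\epsilon)$ unless $i=j=k$.*

(c) *All entries of $P$ are at least $-O(\epsilon)$. For $j\ne0$, we have $P_{jj}=\rho+O(\epsilon)$ and $P_{0j}=O(\epsilon)$.*

(d) *$\langle(1-b_0)\phi_j,\phi_k\rangle\le O(\epsilon)$ for $j\ne k$.*

*Proof:* Every time slot lies in $K$ translates of the support. Hence, for $d\ne0$,
$$\sum_{l\ne0,d}R_{d,l}=(K-\lambda_d)(K-1),\qquad \sum_{i\ne0,d}R_{-i,d-i}=\lambda_d(N-K).\tag{7}$$
Let $\lambda=K(K-1)/(N-1)$ be the mean of $\lambda_d$ over $d\neq0$. Both right-hand sides become $(N-2)\bar R$ when $\lambda_d$ is replaced by $\lambda$. Each summand is at most $\bar R+\Delta$, so $|\lambda_d-\lambda|=O(\Delta)$. Since $\lambda=\rho^2N+O(1)$, this gives (a).

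We also have $\bar R=\rho^2(1-\rho)N+O(1)$. For distinct $i,j,k$, it follows that
$$\mathbb E[b_ib_jb_k]=\mathbb E[b_jb_k]-R_{j-i,k-i}/N\ge\rho^3-O(\epsilon).$$
Expanding the centred product gives (b) for distinct indices. If exactly two indices coincide, use $\phi_k^2=1+\gamma\phi_k$ and (a).

Finally, $P_{jk}=\rho g(j-k)+\sigma\langle\phi_0\phi_j,\phi_k\rangle$ gives (c). The quantity in (d) is $g(j-k)-P_{jk}$. ∎

### B. Proof of Proposition 1

Here $N-K=q^n$ and $N=q^2\lambda+q+1$, and $\lambda$ is an integer. The second identity in (7) gives $\lambda_d\le(N-2)/q^2<\lambda+1$. Thus $\lambda_d\le\lambda$ for all $d\ne0$. Since $\lambda$ is the mean, equality holds throughout, and the translates form a symmetric $(N,K,\lambda)$ design.

Fix $j\ne0$. For $i\ne0,j$, put $\mu_i=\sum_tb_0b_jb_i$, so that $0\le\lambda-\mu_i\le q^{n-2}$. Double counting gives
$$\sum_i\mu_i=\lambda(K-2),\qquad\sum_i\mu_i(\mu_i-1)=\lambda(\lambda-1)(\lambda-2).$$
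Consequently,
$$\sum_i(\lambda-\mu_i)(q^{n-2}-\lambda+\mu_i)$$
depends only on the parameters. It vanishes for a Singer mask, so it vanishes here. Its terms are nonnegative, and therefore $\lambda-\mu_i\in\{0,q^{n-2}\}$. The value of $\sum_i\mu_i$ then forces exactly $q-1$ zeros, as for a Singer mask.

Hence every line of the dual design has $q+1=(N-\lambda)/(K-\lambda)$ points, where a line is the intersection of all blocks through two points. The Dembowski–Wagner theorem [4] states that a symmetric design with $\lambda\ge2$, $K<N-1$ and this line size is the point-hyperplane design of a projective space. That design is self-dual, so the mask is a Singer mask. ∎

### C. Proof of Proposition 4

Let $\Lambda$ denote multiplication by $\phi_0$, and let $T=F^*\Lambda F$. The matrix $G-I$ has zero diagonal and Frobenius norm $O(D)$. Expanding,
$$\operatorname{tr}T^3=\operatorname{tr}(\Lambda G)^3=\gamma N+O(D^3).$$
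By Lemma 1(b), adding a constant $\epsilon'=O(\epsilon)$ to every entry of $T$ gives a matrix $T'$ whose entries are nonnegative, except possibly $T'_{00}$. The rows of $T$ sum to zero, so $\operatorname{tr}T'^3=\operatorname{tr}T^3+(N\epsilon')^3$.

Since $T_{0k}=\gamma g(k)$, the terms of $\operatorname{tr}T'^3$ that contain $T'_{00}$ total $O(1+N\epsilon^2)$. All other terms are nonnegative. Thus $-\gamma N\le O(D^3)$, which gives (6). ∎

## Appendix B: Proof of Proposition 2

Suppose that no constant $A$ works. For each $A=1,2,\dots$, choose a mask with $D<\sigma^AN^{1/4}$ and ${\rm dist}(m)>\sigma^{-2A}D^2$. All estimates below concern sufficiently late members of this sequence, and are uniform in the delay indices.

We write $X=o(1)$ if, for every fixed $B$, eventually $|X|\le\sigma^B$. Thus $O(1)\cdot o(1)=o(1)$ and $\sqrt{o(1)}=o(1)$. Using only
$$\theta:=D^2/\sqrt N=o(1),\tag{8}$$
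we shall prove ${\rm dist}(m)=O(D^2)$, which is a contradiction.

Lemma 1(a) gives $\|P\|\le\|F\|^2=\|G\|=O(D)$ in operator norm, and
$$\langle Fy,Fz\rangle=y^{\rm T}z+O(\epsilon)\|y\|_1\|z\|_1.\tag{9}$$
Call $y$ *light* if $\|y\|_1=O(D)$. For light vectors, the error in (9) is $O(D^3/N)=o(1)$.

A vector with zero sum and entries at least $-O(\epsilon)$ is light. This applies to $F^*(\phi_i\phi_j)$ for $i\ne j$. It also applies to the columns of $P$, which we write as
$$p_j=F^*v_j,\qquad v_j=b_0\phi_j.$$

### A. Expanding Products of Translates

**Lemma 2.** *For every $j\ne0$, we have $\|Fp_j-v_j\|=o(1)$ and $\|p_j\|_2^2=\rho+o(1)$. Moreover, there is a set $\Omega_0$ with $\epsilon|\Omega_0|=o(1)$ such that $\|Pp_j-p_j\|_2=o(1)$ for $j\notin\Omega_0$.*

*Proof:* Put $w_j=\phi_0\phi_j$ and
$$M(j,d)=\langle w_j,S^dw_j\rangle=\mathbb E[\phi_0\phi_j\phi_d\phi_{j+d}].$$
This function is symmetric in $j$ and $d$, and
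$$\sum_dM(j,d)=N(\mathbb Ew_j)^2=Ng(j)^2.\tag{10}$$
Since $\sum_dg(d)^2=O(1)$, it follows that
$$\sum_j\|(G-I)w_j\|^2=N\sum_{d,d'\ne0}g(d)g(d')g(d-d')^2=O(D^2).\tag{11}$$

Fix $j\ne0$. For $d\ne0$, symmetry gives
$$M(j,d)=(F^*w_d)^{\rm T}(F^*S^jw_d)-\langle(G-I)w_d,S^jw_d\rangle.$$
The first term pairs two light vectors whose entries are at least $-O(\epsilon)$, so it is at least $-O(\epsilon D)$. By (11) and Cauchy–Schwarz, the magnitudes of the second terms sum to $O(D\sqrt N)$. Also $M(j,0)\ge0$. Combining these facts with (10) gives $\sum_d|M(j,d)|=O(D\sqrt N)$. Hence
$$\langle w_j,(G-I)w_j\rangle=\sum_{d\ne0}g(d)M(j,d)=O(\theta).$$
Applying (9) to $F^*w_j$ gives $\|Gw_j\|^2=\langle w_j,Gw_j\rangle+o(1)$. Therefore
$$\|(G-I)w_j\|^2=-\langle w_j,(G-I)w_j\rangle+o(1)=o(1).$$

By (9), we also have $\|(G-I)\phi_j\|^2=O(D^3/N)=O(\theta^2/D)$. Now $v_j=\rho\phi_j+\sigma w_j$ and $Fp_j=Gv_j$, which proves the first claim. The second follows from $\|p_j\|_2^2=\langle v_j,Gv_j\rangle$ and $\|v_j\|^2=P_{jj}$.

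Let $\Omega_0=\{j:\|(G-I)w_j\|^2>\theta/D\}$. By (11), $\epsilon|\Omega_0|=O(\theta)$. For $j\notin\Omega_0$, the vector $Pp_j-p_j=F^*[b_0(G-I)v_j]$ has squared norm $O(D)\cdot O(\theta/D)=o(1)$. ∎

### B. Block Structure

Nonnegative orthogonal projections consist of rank-one blocks; see Flor [7]. We now prove an approximate version for $P$.

Define the seminorm $\mathcal E(u)=\|(1-b_0)Fu\|$. For light $u$, Lemma 1(d) gives
$$\mathcal E(|u|)^2\le\mathcal E(u)^2+o(1).\tag{12}$$
Since $p_j^{\rm T}u=\langle\phi_j,b_0Fu\rangle$, Lemma 1(a) gives
$$|p_j^{\rm T}u-u(j)|\le\mathcal E(u)+o(1).\tag{13}$$

**Lemma 3.** *Let $j\in U\subseteq\mathbb Z_N\setminus\{0\}$, and put $x=(p_j)_+1_U$. Suppose that*

(i) *$\|p_k1_{U^{\rm c}}\|_2=o(1)$ for all $k\in U$;*

(ii) *$\|(Px-x)1_U\|_2=o(1)$.*

*Then $\|p_j-\rho1_L\|_2=o(1)$ for a set $L$ with $j\in L$, $0\notin L$ and $|L|=1/\rho+o(1)$.*

*Proof:* The vector $x$ is light, and $\|x-p_j\|_2=o(1)$. Hence $\|x\|_2^2=\rho+o(1)$ and $\|Fx-v_j\|=o(1)$. In particular, $\mathcal E(x)=o(1)$.

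Obtain $y$ from $x$ by attaching independent uniform signs to its entries, and put $z=Py$. Writing $\mathbb E_y$ for expectation over the signs, Lemmas 1 and 2 give
$$\mathbb E_y\|z\|_2^2=\rho^2+o(1),\qquad\mathbb E_y[y^{\rm T}Py]=\rho^2+o(1).$$

Let $z'$ be $z$ clipped entrywise to $[-x,x]$. Lemma 1(c) gives $|z|\le Px+O(\epsilon D)$, and a constant vector with entries $O(\epsilon D)$ has norm $O(\theta)$. Using (ii) on $U$ and (i) outside $U$, we obtain
$$\mathbb E_y\|z-z'\|_2^2=o(1).$$
Both $y$ and $z'$ are light, so (9) gives
$$\|b_0Fy-Fz'\|^2=y^{\rm T}Py-\|z\|_2^2+\|z-z'\|_2^2+o(1).$$
The right-hand side has mean $o(1)$. Thus $\mathbb E_y\mathcal E(z')^2=o(1)$.

Put $\tau=z'(j)/x(j)\in[-1,1]$ and $u=z'-\tau x$. Then $u(j)=0$, $|u|\le2x$ and $\mathbb E_y\mathcal E(u)^2=o(1)$. Applying (13) to $|u|$ gives
$$\|u\|_2^2\le2x^{\rm T}|u|\le2\mathcal E(|u|)+o(1).$$
By (12), this has mean $o(1)$. Hence $z=\tau x+o(1)$ in mean square.

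Now $z(j)=x^{\rm T}y$ and $x(j)=\rho+o(1)$, so $\tau=x^{\rm T}y/\rho+o(1)$ in mean square. Therefore
$$\rho^2+o(1)=\mathbb E_y\|z\|_2^2=\rho^{-1}\sum_kx(k)^4+o(1).$$
It follows that $\sum_kx(k)^2(\rho^2-x(k)^2)=o(1)$.

Positive semidefiniteness of $P$ gives $0\le x(k)\le\rho+O(\epsilon)$. Thus the entries exceeding $\rho/2$, of which there are $O(1)$, all equal $\rho+o(1)$. The remaining entries have squared sum $o(1)$. Let $L$ index the former entries. Its size follows from $\|x\|_2^2=\rho+o(1)$. ∎

**Lemma 4.** *There is an integer $q\ge2$ with $\rho=1/q+o(1)$ such that, for every $j\ne0$, we have $\|p_j-\rho1_{L_j}\|_2=o(1)$ for a $q$-element set $L_j$ containing $j$ but not $0$.*

*Proof:* First let $j\notin\Omega_0\cup\{0\}$, and take $U=\mathbb Z_N\setminus\{0\}$. Condition (i) follows from Lemma 1(c). The entries of $x-p_j$ are $O(\epsilon)$, so $\|P(x-p_j)\|_2=O(\theta)$. Condition (ii) now follows from Lemma 2. Lemma 3 supplies $L_j$, which we call a *block*. Since $\|\rho F1_{L_j}-v_j\|=o(1)$, each block satisfies $\mathcal E(1_{L_j})=o(1)$.

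If $k\in L_j$, then
$$\|v_k-v_j\|^2=P_{kk}+P_{jj}-2P_{jk}=o(1).$$
Hence $\|p_k-p_j\|_2^2=\langle Fp_k-Fp_j,v_k-v_j\rangle=o(1)$. The conclusion therefore holds for $k$ with $L_k=L_j$, and distinct blocks are disjoint.

Let $\Omega\subseteq\Omega_0$ consist of the nonzero indices lying in no block. For $k\in\Omega$, define
$$u=\sum_La_L1_L,\qquad a_L=\max_{l\in L}p_k(l)_+,$$
where the sum runs over distinct blocks. This vector is light, and $u(k)=0$. By disjointness and Lemma 1(d),
$$\mathcal E(u)^2\le\sum_La_L^2\mathcal E(1_L)^2+O(\epsilon)\|u\|_1^2=o(1).$$
Thus (13) gives $p_k^{\rm T}u=o(1)$. On the other hand,
$$p_k^{\rm T}u\ge\sum_{l\notin\Omega\cup\{0\}}p_k(l)_+^2-o(1).$$
Together with Lemma 1(c), this proves condition (i) for $U=\Omega$.

Since $\epsilon|\Omega|=o(1)$, (9) shows that $F$ has norm $1+o(1)$ on vectors supported in $\Omega$. By duality, $\|1_\Omega F^*w\|_2\le(1+o(1))\|w\|$ for every $w$. For $j\in\Omega$ and $x=(p_j)_+1_\Omega$, we have
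$$Px-p_j=F^*[b_0(Fx-v_j)],\qquad\|Fx-v_j\|=o(1).$$
This proves condition (ii), so Lemma 3 covers $\Omega$ as well.

All the sizes $|L_j|$ equal $1/\rho+o(1)$, and hence equal one integer $q$. Finally, $1/\rho-1\ge\sigma^2$ gives $q\ge2$. ∎

### C. Recovering the Projective Space

For $i\ne j$, call $\ell(i,j)=\{i\}\cup(i+L_{j-i})$ a *line*. It has $q+1$ points, including $i$ and $j$. We have $b_0b_j=\rho^2+\rho\sigma\phi_0+\sigma v_j$. After translation, Lemmas 2 and 4 therefore give
$$\|b_ib_j-\rho^2-\rho\sigma F1_{\ell(i,j)}\|=o(1).$$
Taking inner products, for $i\ne j$ and $k\ne l$ we obtain
$$\mathbb E[b_ib_jb_k]=\rho^3+\rho\sigma^21_{\ell(i,j)}(k)+o(1),\tag{14}$$
$$\mathbb E[b_ib_jb_kb_l]=\rho^4+\rho^2\sigma^2|\ell(i,j)\cap\ell(k,l)|+o(1).\tag{15}$$

Suppose that $k,l\in\ell(i,j)$. By (14), both $\mathbb E[b_ib_j(1-b_k)]$ and $\mathbb E[b_ib_j(1-b_l)]$ are $o(1)$. The left-hand side of (15) is then $\rho^2+o(1)$, so the intersection has $q+1$ points. Thus any two points lie on exactly one line.

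The left-hand side of (15) is symmetric in its indices. For four distinct points, $\ell(i,j)$ therefore meets $\ell(k,l)$ if and only if $\ell(i,k)$ meets $\ell(j,l)$. The Veblen–Young theorem [8] states that a finite linear space with this property and at least three points per line is a line, a projective plane, or $\mathbb{PG}(n,q)$ with $n\ge3$ and $q$ a prime power. Since $q=O(1)$ and $1/N=o(1)$, the last case holds.

Translation by one is a collineation with a single cycle on the points. Such a collineation comes from a field multiplication (cf. Jones [9]), as the following argument shows. By the fundamental theorem of projective geometry, it is induced by a semilinear map $\Gamma$ of $\mathbb F_q^{n+1}$. Let $e<q$ be the degree of $\mathbb F_q$ over its prime field. Then $\Gamma^e$ is linear, and its point orbits have more than $N/q$ elements. Proper subspaces have fewer than $N/q$ points, so $\Gamma^e$ is irreducible.

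We may thus identify the vector space with $\mathbb F_Q=\mathbb F_q[\Gamma^e]$, where $Q=q^{n+1}$. Conjugation by $\Gamma$ is a field automorphism fixing $\Gamma^e$. The order of $\Gamma^e$ exceeds $N/q>\sqrt Q$, so this element lies in no proper subfield, and the automorphism is trivial. Hence $\Gamma$ is multiplication by some $\alpha\in\mathbb F_Q^*$. We may take delay $k$ to be the projective point $\alpha^k\mathbb F_q^*$.

### D. Distance to a Singer Mask

We first locate a nearby hyperplane by the Fourier method of linearity testing [10]. Define $f:\mathbb F_Q\to\mathbb R$ by $f(0)=0$ and $f=\phi_k(0)$ on $\alpha^k\mathbb F_q^*$. Let ${\rm Tr}$ be the trace to $\mathbb F_q$, and let $\chi$ be its composition with a nontrivial additive character of $\mathbb F_q$.

The transform $\hat f(\omega)=Q^{-1}\sum_\xi f(\xi)\chi(\omega\xi)$ is real, is invariant under $\mathbb F_q^*$, and vanishes at $0$. Choose $\beta\ne0$ maximising $\hat f$, and put
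$$\kappa(k)=\sqrt{q-1}\,\hat f(\beta\alpha^k),\qquad k\in\mathbb Z_N.$$
Write $(y\star y)(d)=\sum_ky(k)y(k+d)$. Fourier inversion and Parseval's identity give
$$\sum_k\kappa(k)=0,\qquad\kappa\star\kappa=(1-1/Q)g,\tag{16}$$
and
$$\pi(d):=\sum_k\kappa(k)^2\kappa(k+d)=\frac{\sqrt{q-1}}{Q^2}\sum_{\xi,\eta}f(\xi)f(\eta)f\bigl(\alpha^{-d}(\xi+\eta)\bigr).$$

Averaging a nonzero summand over simultaneous scalings of $(\xi,\eta)$ produces a triple correlation $\langle\phi_i\phi_j,\phi_k\rangle$. If $d\ne0$, its three indices are never all equal, so $\pi(d)\ge-O(\epsilon)$ by Lemma 1(b). If $d=0$, they are distinct and collinear for all but an $O(1/N)$ fraction of the pairs. By Lemma 4, the correlation is then $\rho/\sigma+o(1)=(q-1)^{-1/2}+o(1)$. Thus $\pi(0)=1+o(1)$.

Since $\pi(0)=\sum_k\kappa(k)^3$ and $\|\kappa\|_2\le1$, the largest entry satisfies $\kappa(0)=1-o(1)$. Consequently,
$$\mu:=\sum_{k\ne0}\kappa(k)^2=o(1).$$

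We next sharpen this to $\mu=O(D^2/N)$. Let $r$ be $\pi$ with its zeroth entry set to zero. By (16), $\pi$ has zero sum, so $r$ is light. Separating the term $k=0$ in the definition of $\pi$ shows that $\|r\|_2=(1+o(1))\sqrt\mu$.

By (16) and Lemma 1(a), for $d\ne0$ we have $(\pi\star\pi)(d)=\zeta(d)+O(\epsilon)$, where
$$\zeta(d)=(1-1/Q)\sum_k\kappa(k)^2\kappa(k+d)^2\ge0.$$
Set $\zeta(0)=0$. Then $\|\zeta\|_1\le2\mu$. Writing $a=r\star r$, we obtain
$$a(d)=-\pi(0)\bigl(r(d)+r(-d)\bigr)+\zeta(d)+O(\epsilon),\qquad d\ne0.\tag{17}$$

The vector $r$ is light and at least $-O(\epsilon)$, so $a\ge-O(\epsilon D)$. Hence (17) gives $r\le O(\epsilon D+\zeta)$. Multiplying by $r_+$ and summing yields
$$\|r_+\|_2^2=O(D^3/N)+O(\mu^{3/2}).$$
Also $\|r_-\|_2^2=O(D^2/N)$. It follows that $\mu=O(D^3/N)$, and therefore $\mu D=o(1)$.

The final step is a cubic positivity argument, in the spirit of the triple Hadamard products of [5]. From (17), we have $a_+\le\zeta+O(\epsilon)$ away from $0$, and
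$$\|a_-\|_1=O(D),\qquad\|a_-\|_2\ge(1-o(1))\sqrt\mu-O(D/\sqrt N).$$
Thus either $\mu=O(D^2/N)$ already, or $\|a_-\|_2^2\ge\mu/4$. In the latter case, we use
$$\sum_da(d)^3=\sum_{i,j}\Bigl(\sum_kr(k)r(k+i)r(k+j)\Bigr)^2\ge0.$$
Together with Cauchy–Schwarz and $a(0)=O(\mu)$, this gives
$$\frac{\mu^2}{16}\le\|a_-\|_1\sum_da_-(d)^3\le O(D)\sum_da_+(d)^3=O(D\mu^3+D^4/N^2).$$
Since $\mu D=o(1)$, we again obtain $\mu=O(D^2/N)$.

The frequencies in $\beta\mathbb F_q^*$ contribute
$$f_0(\xi)=\hat f(\beta)\bigl(q\,1\{{\rm Tr}(\beta\xi)=0\}-1\bigr),$$
and $Q^{-1}\sum_\xi(f-f_0)^2=\mu$. The two values of $f_0$ lie within $o(1)$ of $(1-\rho)/\sigma$ and $-\rho/\sigma$. These are the values of $f$ on $\mathbb F_Q^*$, and they differ by $1/\sigma\ge2$. Hence $m$ differs from the Singer mask
$$s(t)=1\{{\rm Tr}(\beta\alpha^{-t})=0\}\tag{18}$$
in at most $Q\mu/(q-1)=O(D^2)$ positions. This completes the proof. ∎

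## Appendix C: Proof of Proposition 3

The implication $3\Rightarrow2$ is [1, Prop. 7], and $2\Rightarrow1$ is immediate. Suppose that $1\Rightarrow3$ fails for every $c>0$. Letting $c\to0$ gives a sequence of non-Singer masks with $D<2$ that satisfies (8). By Appendix B,
$$m=s+\sum_{t\in\mathcal D}e_t1_{\{t\}},\qquad e_t=\pm1,\qquad1\le|\mathcal D|=O(1),$$
where $s$ is given by (18) and $q=O(1)$.

For all but $O(N)$ pairs $(k,l)$, the sidelobe of $s$ equals $q^{n-2}$, and the sets $\mathcal D$, $\mathcal D+k$, $\mathcal D+l$ are pairwise disjoint. For these pairs,
$$R_{k,l}=q^{n-2}+\sum_{t\in\mathcal D}e_tX_t,\tag{19}$$
where
$$\begin{aligned}X_t={}&-s(t-k)s(t-l)+\bigl(1-s(t+k)\bigr)s(t+k-l)\\&+\bigl(1-s(t+l)\bigr)s(t+l-k).\end{aligned}$$

Choose $\xi,\eta\in\mathbb F_Q^*$ independently and uniformly, and let $k,l$ be the corresponding delays. Then $X_t$ is determined by the six traces ${\rm Tr}(\beta\alpha^{-t}w)$ with
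$$w\in\{\xi,\ \xi^{-1},\ \eta,\ \eta^{-1},\ \xi/\eta,\ \eta/\xi\}.$$
For $t\ne t'$, the elements $\alpha^{-t}$ and $\alpha^{-t'}$ are linearly independent over $\mathbb F_q$. Every nontrivial character of the resulting twelve traces therefore has the form
$$\chi(a_1\xi+a_2/\xi+a_3\eta+a_4/\eta+a_5\xi/\eta+a_6\eta/\xi),$$
with the $a_i$ not all zero.

Weil's bound [11, Thm. 5.45] states that $|\sum_{\xi\ne0}\chi(a\xi+b/\xi)|\le2\sqrt Q$ whenever $(a,b)\ne(0,0)$. If $(a_1,a_2,a_5,a_6)\ne0$, it applies to the sum over $\xi$ for all but at most one $\eta$. Otherwise it applies to the sum over $\eta$. Each such character thus has mean $O(Q^{-1/2})$. Since $q^{12}=O(1)$, the twelve traces are jointly uniform up to $o(1)$ in total variation. The same holds for the six traces at a single $t$.

Under the uniform law, $X_t$ has mean $\bar X=2/q-3/q^2\in[1/(2q),1/3]$. It takes each of the values $2$ and $-1$ with probability at least $q^{-6}$.

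Fix $t_0\in\mathcal D$. Condition on $X_{t_0}=2$ if $e_{t_0}=1$, and on $X_{t_0}=-1$ otherwise. Every other $X_t$ has conditional mean $\bar X+o(1)$, and discarding the $O(N)$ exceptional pairs changes these means by $o(1)$. By (19), some pair satisfies
$$R_{k,l}\ge q^{n-2}+\bar X\sum_te_t+\min\{2-\bar X,\,1+\bar X\}-o(1).$$

The AESL of $s$ is at most $q^{n-2}$, and the derivative of (2) with respect to $K$ is $\bar X+o(1)$ in the relevant range. Hence $\bar R\le q^{n-2}+\bar X\sum_te_t+o(1)$. We conclude that $\Delta\ge1+\bar X-o(1)>1$, contradicting PESL-ideality. ∎

## Appendix D: Proof of Proposition 5

Here implied constants are absolute. Start with an $m$-sequence mask $s$, and flip each entry independently with probability $h/N$.

For $2s-1$, the sum over a period of one translate, or of a product of two distinct translates, equals $-1$. The sum of a product of three distinct translates is $-1$ or $N$. Flipping multiplies the expectation of a product of $j$ distinct entries by $(1-2h/N)^j$. Expanding (1) therefore shows that each $R_{k,l}$ has mean at most $(N+7)/8$.

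Each summand of (1) has variance at most $3h/N$, and shares mask entries with at most six other summands. The summands thus split into seven classes, each consisting of independent variables. By Bernstein's inequality and a union bound, with probability tending to one,
$${\rm PESL}\le N/8+O(\sqrt{h\log N}),\qquad K=N/2+O(\sqrt{h\log N}),$$
and the number of flips lies between $h/2$ and $2h$. Fix such an outcome. Its duty cycle lies in $[0.49,0.51]$, and (2) gives $\Delta=O(\sqrt{h\log N})$.

Suppose that a Singer mask $s'$ lies at distance less than $h/2$ from this mask. It is then within $N/400$ of $s$, so its density forces $q=2$. Corresponding triple intersections of translates of $s$ and $s'$ differ by at most $3N/400$, whereas their two possible values differ by $(N+1)/8$. Hence $s$ and $s'$ define the same lines on the set of delays.

The sets $\{k:s(-k)=1\}$ and $\{k:s'(-k)=1\}$ are hyperplanes of this geometry. Distinct hyperplanes differ in $(N+1)/2$ positions, so $s'=s$. This contradicts the lower bound on the number of flips. Therefore ${\rm dist}(m)\ge h/2$. ∎
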